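\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\ca}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\cg}{\check{\mf{g}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\ca{M}}
\newcommand{\B}{\ca{B}}
\renewcommand{\P}{\ca{P}}
\renewcommand{\d}{{\on{d}}}
\newcommand{\inv}{{\on{inv}}}
\newcommand{\ad}{\on{ad}}
\newcommand{\End}{\on{End}}
\newcommand{\im}{\on{im}}
\newcommand{\pr}{\on{pr}}
\newcommand{\hh}{{\textstyle\frac{1}{2}}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}

\begin{document}

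\title{The small Cartan model and the Kostant section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alekseev and Meinrenken obtained a homotopy equivalence between the small
and the large Cartan model from an inhomogeneous Maurer-Cartan equation,
whose inhomogeneous term is determined implicitly by solvability. We
compute this term, and with it the differential of the small model: it is
the Kostant section of the Langlands dual Lie algebra. We also quantize
the equation, and extend the homotopy equivalence to the non-commutative
Cartan model, linearly over the center of the enveloping algebra. The
linearization of our formula at one point is Kostant's Clifford algebra
conjecture. Finally, we show that the Maurer-Cartan equation is solvable
only for reductive Lie algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $M$ be a manifold with an action of a compact connected Lie group $G$.
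Its equivariant cohomology is computed by Cartan's complex
$(S\g^*\otimes\Omega(M))_\inv$, and also by the small complex of
Goresky-Kottwitz-MacPherson \cite{GKM},
\begin{equation}\label{eq:small}
(S\g^*)_\inv\otimes\Omega(M)_\inv,\qquad
1\otimes\d-\sum_jp^j\otimes\iota(c_j).
\end{equation}
Here $c_1,\ldots,c_l$ is a basis of the space $\P\subset(\wedge\g)_\inv$ of
primitive elements, and the $p^j$ are generators of $(S\g^*)_\inv$.
Alekseev and Meinrenken \cite{AM} proved that the equation
\begin{equation}\label{eq:mc}
\partial f+\hh[f,f]_{\wedge\g}=Z-\sum_av^a\otimes e_a,\qquad
Z=\sum_jp^j\otimes c_j,
\end{equation}
has a solution $f\in(S\g^*\otimes\wedge\g)_\inv$, and that $e^{\iota(f)}$ is
an $(S\g^*)_\inv$-linear homotopy equivalence from the small complex to the
large one.

The generators $p^j$ are not arbitrary. There is just one $Z$ for which
\eqref{eq:mc} can be solved, and it is given by the \emph{distinguished}
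transgression \cite{GHV}. The classical transgression formula determines
the $p^j$ only modulo products of invariants of lower degree, whereas
\eqref{eq:small} and \eqref{eq:mc} involve the polynomials themselves.
In this paper we strengthen the theorem of Alekseev and Meinrenken in two
ways.

First, we find $Z$ in closed form. Suppose that $\g$ is complex and simple,
with Cartan subalgebra $\mf t$ and exponents $m_j$. Let $(\se,\sh,\sff)$ be
a principal $\mf{sl}_2$-triple in the Langlands dual Lie algebra
$\cg\supset\mf t^*$. Choose a homogeneous basis $x_j$ of the centralizer of
$\se$ such that the vectors $h_j=\ad_\sff^{m_j}x_j\in\mf t^*$ are
orthonormal. Kostant's section defines invariant polynomials $w_j$ by the
condition
\[
\sff+\mu\ \text{ is conjugate to }\ \sff+\sum_jw_j(\mu)\,x_j,
\qquad\mu\in\mf t^*.
\]
Writing $\delta$ for the Lie algebra differential and $e_a$ for an
orthonormal basis of $\g$, we prove (Theorem \ref{th:slice}) that
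\begin{equation}\label{eq:closed}
Z=\sum_j\frac{1}{(2m_j+1)!}\ w_j\otimes
\sum_ae_a\wedge\frac{\partial w_j}{\partial e_a}(\delta e_1,\delta e_2,\ldots).
\end{equation}
Thus \emph{the distinguished generators are the linear coordinates on the
Kostant slice of $\cg$}. For $\g=\mf{sl}_n$ they are determined, up to
scalar factors, by
\[
\det(z-v)=\det\Big(z-\sff-\sum_{j=1}^{n-1}p^j(v)\,\se^j\Big).
\]

Second, we show that the theorem of \cite{AM} is the case $\hbar=0$ of a
theorem on the enveloping algebra $U_\hbar$ with relations
$[\xi,\eta]=\hbar[\xi,\eta]_\g$. We solve a quantization of \eqref{eq:mc}
(Theorem \ref{th:quantum}). The solution gives an explicit homotopy
equivalence from a small complex $(U_\hbar)_\inv\otimes\Omega(M)_\inv$ to
the non-commutative Cartan model of \cite{AM1}, linear over
$(U_\hbar)_\inv$ (Theorem \ref{th:cartan}). The differential of the small
complex is the image of \eqref{eq:closed} under the Duflo map, with no
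further correction. The quantization map of \cite{AM1} already identifies
the two large Cartan models as complexes, but it does not respect
multiplication by invariants on cochains. Our equivalence does, and it
descends to every quotient of $U(\g)$.

The hypothesis that $\g$ be reductive cannot be weakened: for any other
Lie algebra, \eqref{eq:mc} has no solution, whatever the choice of $Z$
(Theorem \ref{th:converse}). We do not have a formula for $f$ comparable to
\eqref{eq:closed}. As in \cite{AM}, its exponential is given by a finite
recursion.

Let us describe the related work. Other approaches to small models are
those of Maszczyk-Weber \cite{MW}, Franz \cite{Fz} and Huebschmann
\cite{Hu}. The closest precedent for \eqref{eq:closed} that we know of is
Kostant's Clifford algebra conjecture, now a theorem (see Bazlov \cite{Ba},
Joseph \cite{Jo}, Alekseev-Moreau \cite{AMo}). It says that the
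Harish-Chandra projection of $\on{Cl}(\g)$ takes homogeneous primitive
elements to the vectors $h_j$. Rohr \cite{Ro} obtained the $h_j$ by
orthogonalizing the gradients of invariant polynomials at $\rho$. We will
see that Kostant's conjecture amounts to the first derivative of
\eqref{eq:closed} at the point $2\rho$.

Our proof of \eqref{eq:closed} expresses $Z$ through an eigenvalue of a
Gaudin Hamiltonian with irregular singularities, of the kind studied by
Feigin-Frenkel-Toledano Laredo \cite{FFT}. It relies on the Feigin-Frenkel
description of the center at the critical level \cite{FF,Fr}, and on a
theorem of Frenkel-Gaitsgory \cite{FG1,FG2} on opers without monodromy.

Section \ref{sec:prel} fixes the notation. In Section \ref{sec:mc} we solve
the quantized equation, and in Section \ref{sec:slice} we prove
\eqref{eq:closed}. The homotopy equivalence is established in Section
\ref{sec:cartan}. Section \ref{sec:clifford} contains the applications to
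primitive elements, and the appendix deals with non-reductive Lie algebras.

The ground field $\F$ has characteristic zero. In Sections \ref{sec:slice}
and \ref{sec:clifford} it is $\C$.

\section{Preliminaries}\label{sec:prel}
We follow the conventions of \cite[Section 2]{AM}, to which we refer for
the facts recalled here. All commutators are graded.

\subsection{The exterior algebra}\label{subsec:ext}
Let $\g$ be a reductive Lie algebra, and $B$ a non-degenerate invariant
symmetric form, used to identify $\g$ with $\g^*$. We assume that $B$ is a
multiple of the Killing form on $[\g,\g]$, or that it is real and definite.
Formulas are written, after extending scalars if necessary, in an
orthonormal basis $e_a$ with $[e_a,e_b]_\g=\sum_cC_{abc}e_c$. The action of
$e_a$ on a module is denoted $L_a$. On any direct sum of submodules of
tensor powers of $\g$, the operator
\[
\ca L=-\hh\sum_aL_a^2
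\]
is semisimple, and its kernel is the invariant subspace. Let $\Pi$ be the
projection onto the invariants, and $\ca G$ the Green's operator:
$\ca G\Pi=0$ and $\ca{GL}=\ca{LG}=1-\Pi$.

Elements of $\wedge\g$ are identified with the operators of left
multiplication, and $\iota_a^*$ denotes contraction with $e_a$ on $\wedge\g$.
The differentials
\[
\partial=-\hh\sum_aL_a\iota_a^*,\qquad\delta=\hh\sum_ae_aL_a
\]
satisfy $[\delta,\partial]=\ca L$ and $\Pi\partial=\Pi\delta=0$. In
particular, an element killed by $\partial$, $\delta$ and $\Pi$ is zero.
The operator $\delta$ is a derivation, and $[\partial,e_a]=-L_a$. All of
$\partial,\delta,\Pi$ commute with multiplication by
$(\wedge\g)_\inv=\wedge\P$. For even $\alpha,\beta$,
\begin{equation}\label{eq:schouten}
\partial(\alpha\beta)=(\partial\alpha)\beta+\alpha\,\partial\beta
+[\alpha,\beta]_{\wedge\g},\qquad
[\alpha,\beta]_{\wedge\g}=-\sum_aL_a\alpha\wedge\iota_a^*\beta.
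\end{equation}
For even nilpotent $f$ one has
$\partial e^f=(\partial f+\hh[f,f]_{\wedge\g})e^f$. Hence \eqref{eq:mc} is
equivalent to the following linear equation for $F=e^f$, viewed as a
polynomial map $\g\to\wedge\g$:
\begin{equation}\label{eq:linear}
(\partial+v)F(v)=Z(v)F(v),\qquad v\in\g.
\end{equation}

A $\g$-differential space is a complex $(\M,\d)$ with contractions
$\iota(\xi)$ and Lie derivatives $L(\xi)$ obeying Cartan's relations. The
contractions extend to an algebra homomorphism
$\iota\colon\wedge\g\to\End(\M)$, and by \cite[Lemma 2.1]{AM},
\begin{equation}\label{eq:comm}
[\d,\iota(\alpha)]\,m=-\iota(\partial\alpha)m,
\qquad\alpha\in\wedge\g,\ m\in\M_\inv.
\end{equation}

\subsection{Transgression}\label{subsec:trans}
Let $\zeta\colon S\g\to\wedge\g$ be the algebra homomorphism with
$\zeta(\xi)=\delta\xi$ for $\xi\in\g$. For $p\in S^{m+1}\g$ put
\[
T(p)=\sum_ae_a\wedge\zeta\Big(\frac{\partial p}{\partial e_a}\Big),
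\qquad\tau(p)=\frac{T(p)}{m+1}.
\]
Let $J=(S^+\g)_\inv$. By Chevalley's theorem, $T$ induces an isomorphism
$J/J^2\to\P$, and the transgression of $p\in J\cap S^{m+1}\g$ in the Weil
algebra $W\g=S\g^*\otimes\wedge\g^*$ is
\begin{equation}\label{eq:transgression}
\frac{(m!)^2}{(2m+1)!}\,T(p),
\end{equation}
see \cite[Theorems 64 and 66]{Ko2}. Since $\zeta(p)=\delta\tau(p)$, we have
$\zeta(J)=0$. An example of a primitive element is
\[
\phi=\tfrac16\sum_{abc}C_{abc}\,e_ae_be_c=-\tfrac16\,T\Big(\sum_ae_a^2\Big).
\]

\begin{lemma}\label{lem:tau}
For $\xi\in\g$ and $q\in S\g$, one has
$\Pi(\xi\wedge\zeta(q))=\tau(\Pi(\xi q))\in\P$.
\end{lemma}
\begin{proof}
Interchanging $\xi_0$ and $\xi_1$ changes
$\xi_0\,\delta\xi_1\cdots\delta\xi_m$ by a $\delta$-exact element. Its image
under $\Pi$ is therefore symmetric in $\xi_0,\ldots,\xi_m$, and so equals
$\Pi\tau(\xi_0\cdots\xi_m)$. The equivariant map $\tau$ commutes with $\Pi$.
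\end{proof}

Let $c_j\in\wedge^{2m_j+1}\g$ be a basis of $\P$, and let
$c^j\in(\wedge\g^*)_\inv$ be the primitive elements with
$\iota(c_i)c^j=\delta_i^j$. The distinguished generators $p^j$ are
characterized as follows \cite[p.~239]{GHV}, \cite[Section 2.5]{AM}: for odd
$x\in(W\g)_\inv$,
\begin{equation}\label{eq:dist}
\d^Wx\in(S\g^*)_\inv,\quad\iota(c_i)x=\delta_i^j\ \text{ for all }i
\qquad\Longrightarrow\qquad\d^Wx=p^j.
\end{equation}
The element $Z=\sum_jp^j\otimes c_j$ does not depend on the basis.

\subsection{The non-commutative Cartan model}\label{subsec:nc}
For $\hbar\in\F$, let $U_\hbar$ be the algebra with generators $v^a$ and
relations $[v^a,v^b]=\hbar\sum_cC_{abc}v^c$. Thus $U_0=S\g^*$ and
$U_1=U(\g)$. The invariant subalgebra $R_\hbar$ is central. Let $\bar v^a$
be the average of left and right multiplication by $v^a$. The difference
of these two multiplications is $\hbar L_a$, and $\sum_av^av^a$ is central.
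It follows that on $U_\hbar$,
\begin{equation}\label{eq:vbar}
\sum_a\bar v^aL_a=0,\qquad
[\bar v^a,\bar v^b]=\frac{\hbar^2}{4}\sum_cC_{abc}L_c.
\end{equation}
(For $\hbar=0$, the first identity is checked on generators.)
The Cartan model of a $\g$-differential space $\M$ is the complex
\cite[Section 4.2]{AM1}
\begin{equation}\label{eq:nccartan}
(U_\hbar\otimes\M)_\inv,\qquad
\d_\g=1\otimes\d-\sum_a\bar v^a\otimes\iota(e_a)
+\frac{\hbar^2}{4}\otimes\iota(\phi).
\end{equation}
For $\hbar\ne0$ it is only $\mathbb Z_2$-graded.

Take $\hbar=1$, and identify the non-commutative Weil algebra
$\ca W\g=U(\g)\otimes\on{Cl}(\g)$ with $U(\g)\otimes\wedge\g^*$ by the symbol
map. By \cite[Proposition 3.7]{AM1}, its differential is
\[
\d^{\ca W}=\sum_aL_a\otimes y^a+1\otimes\d
+\sum_a\bar v^a\otimes\iota(e_a)-\tfrac14\otimes\iota(\phi),
\]
where $y^a$ are the generators of $\wedge\g^*$, and $\d=\hh\sum_ay^aL_a$. On
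invariants the first term equals $-2(1\otimes\d)$. Hence
\begin{equation}\label{eq:weil}
\d^{\ca W}=-\d_\g\quad\text{on}\quad(U(\g)\otimes\wedge\g^*)_\inv.
\end{equation}
In the same way, $\d^W=-\d_\g$ on $(W\g)_\inv$ for $\hbar=0$.

\begin{theorem}[Alekseev-Meinrenken \cite{AM1,AM2}]\label{th:Q}
There is an isomorphism $\ca Q\colon W\g\to\ca W\g$ of $\mathbb Z_2$-graded
$\g$-differential spaces, whose restriction to the symmetric algebra is the
Duflo map $\on{Duf}\colon S\g\to U(\g)$.
\end{theorem}

For $\hbar\ne0$, let $p^j_\hbar\in R_\hbar$ be the element corresponding to
$\hbar^{m_j+1}\on{Duf}(p^j)$ under the isomorphism $U_\hbar\to U(\g)$,
$v^a\mapsto\hbar e_a$. Put $p_0^j=p^j$.

\section{The quantized Maurer-Cartan equation}\label{sec:mc}
\subsection{The equation}
Consider the following operators on $(U_\hbar\otimes\wedge\g)_\inv$:
\[
X=\sum_a\bar v^a\otimes e_a-\frac{\hbar^2}{4}\otimes\phi,\qquad
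X'=[\delta,X]=\sum_a\bar v^a\otimes\delta e_a.
\]
Here and below $\partial,\delta,\ca L,\ca G,\Pi$ act on the second factor.
The operator $\ca GX'$ is nilpotent, since it raises the exterior degree.

\begin{theorem}\label{th:quantum}
For every $\hbar\in\F$, the element $F=(1+\ca GX')^{-1}(1)$ satisfies
$\delta F=0$, $\Pi F=1$, and
\begin{equation}\label{eq:qmc}
(\partial+X)F=Z_\hbar F,\qquad Z_\hbar=\sum_jp^j_\hbar\otimes c_j.
\end{equation}
\end{theorem}
For $\hbar=0$ this is \eqref{eq:linear}, and $F$ is the solution found in
\cite[Proposition 3.14]{AM}. We first prove \eqref{eq:qmc} with an
undetermined right hand side.

\begin{lemma}\label{lem:square}
$(\partial+X)^2=0$ on $(U_\hbar\otimes\wedge\g)_\inv$.
\end{lemma}
\begin{proof}
The term $\phi$ anticommutes with all terms, so we may omit it. On
invariants, $1\otimes L_a=-L_a\otimes1$. Hence \eqref{eq:vbar} gives
\[
[\partial,X]=\sum_a\bar v^aL_a\otimes1=0,\qquad
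X^2=-\frac{\hbar^2}{8}\otimes\sum_{abc}C_{abc}\,e_ae_bL_c.
\]
The last sum is a derivation of $\wedge\g$, which vanishes on $\g$ by the
Jacobi identity.
\end{proof}

\begin{proposition}\label{prop:solution}
We have $\delta F=0$ and $\Pi F=1$. The element $Z'=\Pi(XF)$ lies in
$R_\hbar\otimes\P$, and $(\partial+X)F=Z'F$.
\end{proposition}
\begin{proof}
The subalgebra $\im\zeta$ is a $\g$-submodule, hence stable under $\ca G$.
Thus $F\in U_\hbar\otimes\im\zeta$. This gives $\delta F=0$, and by Lemma
\ref{lem:tau} also $Z'\in R_\hbar\otimes\P$, once we note that
$F=1-\ca GX'F$ implies $\Pi F=1$. Since $X'F=\delta(XF)$ is killed by $\Pi$,
the same equation gives $\ca LF=-X'F$.

Let $\ca E=(\partial+X-Z')F$. Then
\[
\delta\ca E=\ca LF+X'F=0,\qquad\Pi\ca E=Z'-Z'\,\Pi F=0.
\]
The odd element $Z'$ anticommutes with $\partial$, with $X$ and with itself.
By Lemma \ref{lem:square} we therefore have $(\partial+X-Z')\ca E=0$. Now $X$
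and $Z'$ raise the exterior degree, while $\partial$ lowers it. If $\ca E$
were non-zero, its component of lowest exterior degree would be killed by
$\partial$, $\delta$ and $\Pi$, which is impossible.
\end{proof}

\subsection{The cochain map}
Let $\M$ be a $\g$-differential space, and write $F=\sum_kF_k'\otimes F_k''$.
Define an $R_\hbar$-linear map
\begin{equation}\label{eq:Phi}
\Phi\colon R_\hbar\otimes\M_\inv\to(U_\hbar\otimes\M)_\inv,\qquad
p\otimes m\mapsto\sum_kpF_k'\otimes\iota(F_k'')m.
\end{equation}
By \eqref{eq:comm}, the difference $\Phi\circ(1\otimes\d)-\d_\g\circ\Phi$ is
given by the same formula with $(\partial+X)F$ in place of $F$. Writing
$Z'=\sum_jq^j\otimes c_j$, we conclude from Proposition \ref{prop:solution}
that
\begin{equation}\label{eq:cochain}
\d_\g\circ\Phi=\Phi\circ\Big(1\otimes\d-\sum_jq^j\otimes\iota(c_j)\Big).
\end{equation}

\begin{proof}[End of proof of Theorem \ref{th:quantum}]
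We must show that $q^j=p^j_\hbar$. Let $\hbar=1$, take $\M=\wedge\g^*$, and
put $x=\Phi(1\otimes c^j)$. By \eqref{eq:weil} and \eqref{eq:cochain},
\[
\d^{\ca W}x=\Phi(q^j\otimes1)=q^j,\qquad
\iota(c_i)x=\Phi(1\otimes\iota(c_i)c^j)=\delta_i^j.
\]
Hence \eqref{eq:dist} applies to $\ca Q^{-1}x$, and gives
$\on{Duf}^{-1}(q^j)=p^j$. For $\hbar=0$ the argument is the same, without
$\ca Q$. For general $\hbar\ne0$, adjoin $\hbar^{1/2}$ to $\F$ and consider
the isomorphism $U_\hbar\otimes\wedge\g\to U_1\otimes\wedge\g$ given by
$v^a\mapsto\hbar v^a$, $e_a\mapsto\hbar^{-1/2}e_a$. It takes $F$ to the
corresponding element for $\hbar=1$, and it takes $X$ and $Z_\hbar$ to
$\hbar^{1/2}$ times their counterparts. The claim is thus reduced to the
case $\hbar=1$.
\end{proof}

\section{The inhomogeneous term}\label{sec:slice}
In this Section $\hbar=0$, and $\g$ is a complex simple Lie algebra. This
determines $Z$ in general. Indeed, $Z$ is compatible with field extensions.
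It is additive over direct sums, by the uniqueness in
\cite[Theorem 3.6]{AM}, and it equals $\sum_av^a\otimes e_a$ for an Abelian
Lie algebra.

\subsection{The Kostant section}
Fix a Cartan subalgebra $\mf t\subset\g$ and a system of positive roots,
with half sum $\rho$. Let $\cg$ be the Langlands dual Lie algebra, with
Cartan subalgebra $\mf t^*$. Let $\langle\cdot,\cdot\rangle$ be the
invariant form on $\cg$ which agrees on $\mf t^*$ with the form induced by
$B$. Choose a principal $\mf{sl}_2$-triple $(\se,\sh,\sff)$ in $\cg$ with
$\sh=2\rho$.

Under this triple, $\cg$ is an orthogonal sum of simple modules of
dimensions $2m_j+1$, where $1=m_1<m_2\le\cdots\le m_l$. Choose their highest
weight vectors $x_j$ in such a way that the vectors
\[
h_j=\ad_\sff^{m_j}x_j
\]
form an orthonormal basis of $\mf t^*$. We have $[\rho,x_j]=m_jx_j$, and
\begin{equation}\label{eq:kappa}
\se=\kappa x_1,\qquad\kappa^2=\langle\sh,\sh\rangle,\qquad
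\langle\sff,x_j\rangle=\tfrac{\kappa}{2}\,\delta_{j1}
\end{equation}
for a scalar $\kappa$. By Kostant's theorem \cite{Ko1}, there are unique
invariant polynomials $w_j$ on $\cg$ with $w_j(\sff+\sum_iu_ix_i)=u_j$. They
are free generators, of degrees $m_j+1$. Restricting to $\mf t^*$ and using
Chevalley's restriction theorem, we regard them as elements of
$(S\g)_\inv\cong(S\g^*)_\inv$. By \eqref{eq:kappa},
\begin{equation}\label{eq:w1}
w_1=\kappa^{-1}\sum_ae_a^2.
\end{equation}

\begin{theorem}\label{th:slice}
The inhomogeneous term of the Maurer-Cartan equation is
\[
Z=\sum_jw_j\otimes\frac{T(w_j)}{(2m_j+1)!}.
\]
That is, for the basis $c_j=T(w_j)/(2m_j+1)!$ of $\P$, the distinguished
generators are $p^j=w_j$.
\end{theorem}
The proof occupies the rest of this Section. We fix $v\in\g$ and compute
$Z(v)\in\P$.

\subsection{An eigenvalue problem}
Consider the finite-dimensional graded algebra
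\[
N=S\g\big/\big(J^2S\g+S^{>\dim\g}\g\big).
\]
Its invariant subalgebra is $A=\C\oplus\mf m$, where $\mf m=J/J^2$ has
square zero. The map $\zeta$ is well defined on $N$. Let
\[
H=\ca L+v\in\End_A(N),
\]
where $v\in S^1\g$ acts by multiplication, and let $N_0$ be the generalized
eigenspace of $H$ for the eigenvalue $0$.

\begin{lemma}\label{lem:energy}
The $A$-module $N_0$ is free of rank one, with a generator $\psi$ such that
$\Pi\psi=1$. If $E\in A$ is defined by $H\psi=E\psi$, then $E\in\mf m$ and
\[
Z(v)=\tau(E).
\]
\end{lemma}
\begin{proof}
The operator $\ca L$ preserves degrees and is semisimple with kernel $A$,
while $v$ raises degrees. Hence $\dim N_0=\dim A$, and the lowest component
of any non-zero element of $N_0$ lies in $A$. It follows that the $A$-linear
map $\Pi\colon N_0\to A$ is injective, hence bijective. This gives $\psi$,
and $E=\Pi(H\psi)=\Pi(v\psi)\in\mf m$.

Since $\zeta(\mf m)=0$, the element $\zeta\psi$ satisfies
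$\ca L\zeta\psi+\delta v\wedge\zeta\psi=0$ and $\Pi\zeta\psi=1$. Thus
$\zeta\psi=1-\ca G(\delta v\wedge\zeta\psi)$, which says that
$\zeta\psi=F(v)$. Apply $\Pi$ to \eqref{eq:linear} and use Lemma
\ref{lem:tau}:
\[
Z(v)=\Pi(v\wedge\zeta\psi)=\tau(\Pi(v\psi))=\tau(E).\qedhere
\]
\end{proof}

\subsection{Opers}
Let $\hat\g$ be the central extension of $\g(\!(t)\!)$ at the critical
level, and write $\xi[k]=\xi t^k$. Let $\mf Z$ be the center of its completed
enveloping algebra. For a vector $S$ in the vacuum module, let $S(z)$ be the
corresponding field. We will use two results on $\mf Z$.

\begin{theorem}[Feigin-Frenkel {\cite{FF}, \cite[Theorem 11.4 and Section 12]{Fr}}]
\label{th:FF}
The vacuum module contains $\g[[t]]$-invariant vectors $S_1,\ldots,S_l$ with
the following properties.
\begin{enumerate}
\item[(a)] $S_j$ is a linear combination of monomials
$\xi_1[-k_1]\cdots\xi_q[-k_q]|0\rangle$ with $k_i\ge1$ and
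$\sum_ik_i=m_j+1$. Its symbol, the polynomial defined by the terms with
$q=m_j+1$, is $s_j=\epsilon^{m_j+1}w_j$.
\item[(b)] The coefficients of $S_j(z)$ lie in $\mf Z$. The algebra $\mf Z$ is
isomorphic to the algebra of functions on $\cg$-opers on the punctured disc,
in such a way that a continuous homomorphism $\sigma$ from $\mf Z$ to a
commutative algebra $A$ corresponds to the oper
\[
\partial_z+\sff+\sum_j\sigma(S_j(z))\,x_j\quad\text{over }A(\!(z)\!).
\]
\end{enumerate}
\end{theorem}
The sign $\epsilon=\pm1$ depends on conventions, and will cancel.

\begin{theorem}[Frenkel-Gaitsgory {\cite[Corollary 1.11]{FG1}, \cite[Section 2.2]{FG2}}]
\label{th:FG}
Let $\on{Op}^{\on{unr}}$ be the ind-scheme whose $A$-points are the opers over
$A(\!(z)\!)$ that are trivial as local systems. Every $\hat\g$-module of
critical level on which $\g[[t]]$ integrates to $G[[t]]$ is supported, as a
$\mf Z$-module, on $\on{Op}^{\on{unr}}$.
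\end{theorem}
Here $G$ is the simply connected group with Lie algebra $\g$. The ind-scheme
$\on{Op}^{\on{unr}}$ is not reduced, and the support is scheme-theoretic: on
a finitely generated module, $\mf Z$ acts through the algebra of functions on
a closed subscheme of $\on{Op}^{\on{unr}}$.

Put $u_j=s_j(-v)\in\C$, and
\[
u=\sum_ju_jx_j,\qquad\Lambda=\sff+u\in\cg.
\]

\begin{proposition}\label{prop:relation}
There are polynomials $Q_j(\lambda)\in\mf m[\lambda]$ of degree at most
$2m_j+1$, such that
\begin{equation}\label{eq:relation}
\sum_jQ_j(\ad_\Lambda)\,x_j=0\quad\text{in }\mf m\otimes\cg.
\end{equation}
The coefficient of $\lambda^{2m_j+1}$ in $Q_j$ is $s_j/(2m_j+1)!$, and the
coefficient of $\lambda$ in $Q_1$ is $-2E/\kappa$.
\end{proposition}
\begin{proof}
We begin with the coinvariant construction of Gaudin Hamiltonians from
\cite{FFR,FFT}. Make $N$ into a $\g[[t]]$-module, with $\xi[0]$ acting by
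$L(\xi)$, $\xi[1]$ by multiplication by $\xi$, and $t^2\g[[t]]$ by zero. This
action integrates to $G[[t]]$, since the multiplications are nilpotent.
The induced $\hat\g$-module of critical level,
\[
\widehat N=U(\g_-)\otimes N,\qquad\g_-=t^{-1}\g[t^{-1}],
\]
is finitely generated and $G[[t]]$-integrable. Let $\chi$ be the character
of $\g_-$ given by $\chi(\xi[-k])=-\delta_{k1}B(v,\xi)$, and let
$\varpi=\chi\otimes1\colon\widehat N\to N$. The kernel of $\varpi$ is the sum
of the images of the operators $x-\chi(x)$, $x\in\g_-$, and so it is stable
under $\mf Z$. Hence $\mf Z$ acts on $N$, and this action is $A$-linear.

To compute it, recall that
\[
(\xi[-k]S)(z)=\xi_+^{(k-1)}(z)\,S(z)+S(z)\,\xi_-^{(k-1)}(z).
\]
Here $\xi_+(z)=\sum_{n<0}\xi[n]z^{-n-1}$,
$\xi_-(z)=\sum_{n\ge0}\xi[n]z^{-n-1}$, and the superscript stands for
$\partial_z^{k-1}/(k-1)!$. We have $\varpi\circ\xi_+(z)=-B(v,\xi)\varpi$,
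while $\xi_-(z)$ preserves $N\subset\widehat N$. By induction, the monomial
$S=\xi_1[-k_1]\cdots\xi_q[-k_q]|0\rangle$ gives
\begin{equation}\label{eq:lax}
\varpi\circ S(z)|_N=\ell^{(k_q-1)}_{\xi_q}(z)\cdots\ell^{(k_1-1)}_{\xi_1}(z),
\qquad
\ell_\xi(z)=-B(v,\xi)+\frac{L(\xi)}{z}+\frac{\xi}{z^2}.
\end{equation}
This is a polynomial in $z^{-1}$ of degree at most $q+\sum_ik_i$. Its constant
term vanishes unless all $k_i=1$. By Theorem \ref{th:FF}(a), $S_j(z)$
therefore acts on $N$ as a polynomial in $z^{-1}$ of degree at most $2m_j+2$,
with constant term $u_j$, and with multiplication by $s_j$ as the coefficient
of $z^{-2m_j-2}$. Moreover, \eqref{eq:w1} and $\g$-invariance give
$S_1=\kappa^{-1}\sum_ae_a[-1]^2|0\rangle$. The coefficient of $z^{-2}$ in
$S_1(z)$ thus acts as
\[
\kappa^{-1}\Big(\sum_aL_a^2-2v\Big)=-2H/\kappa.
\]

In particular, $\mf Z$ commutes with $H$ and preserves $N_0=A\psi$. It acts
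there by a continuous homomorphism $\sigma\colon\mf Z\to A$, with
\[
\sigma(S_j(z))=u_j+\sum_{k=0}^{2m_j+1}a_{jk}z^{-k-1},\qquad
a_{j,2m_j+1}=s_j,\quad a_{11}=-2E/\kappa.
\]
All $a_{jk}$ lie in $\mf m$, because the augmentation $N\to\C$ takes $\psi$
to $1$ and intertwines $\ell_\xi(z)$ with the scalar $-B(v,\xi)$.

The homomorphism $\sigma$ factors through the action of $\mf Z$ on
$\widehat N$. By Theorem \ref{th:FG}, the connection
\[
\partial_z+\Lambda+a(z),\qquad a(z)=\sum_{j,k}a_{jk}z^{-k-1}x_j,
\]
is trivial over $A(\!(z)\!)$. So is its gauge transform
$\partial_z+\omega$, where $\omega=e^{z\ad_\Lambda}a(z)$. Hence there is an
invertible matrix $\Gamma\in\End(\cg)\otimes A(\!(z)\!)$ with
$\partial_z\Gamma=-\ad_\omega\Gamma$. Modulo $\mf m$ this matrix is
constant, so we may assume that $\Gamma\equiv1$ modulo $\mf m$. Since
$\mf m^2=0$, it follows that $\ad_\omega=-\partial_z\Gamma$, and therefore
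$\omega$ has zero residue. This is \eqref{eq:relation}, with
$Q_j(\lambda)=\sum_ka_{jk}\lambda^k/k!$.
\end{proof}

\subsection{Relations in $\cg$}
It remains to find all relations of the form \eqref{eq:relation}. The
recursion in the next proof is a constant coefficient version of the one
used in Drinfeld-Sokolov reduction \cite{DS}.

\begin{lemma}\label{lem:relations}
\begin{enumerate}
\item[(a)] The vectors $\ad_\Lambda^kx_j$, $0\le k\le2m_j$, form a basis of
$\cg$.
\item[(b)] There are polynomials $P_{ij}\in\C[\lambda]$ with
$\sum_jP_{ij}(\ad_\Lambda)x_j=0$, such that
\[
\deg\big(P_{ij}-(-1)^{m_i}\delta_{ij}\lambda^{2m_j+1}\big)\le2m_j,
\qquad
P_{i1}=\frac{2}{\kappa}(m_i+1)u_i\lambda-\delta_{i1}\lambda^3.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Grade $\cg$ by the eigenvalues of $\ad_\rho$. The lowest components of the
vectors in (a) are the $\ad_\sff^kx_j$, which form a basis. This proves (a).

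Let $\pi$ be the projection onto $\ker\ad_\se$ along $[\sff,\cg]$. Let $K$ be
the operator of degree $1$ which vanishes on $\ker\ad_\se$, and which inverts
$\ad_\sff\colon[\se,\cg]\to[\sff,\cg]$. Thus $\ad_\sff K=1-\pi$. The vectors
$x_i^-=(-1)^{m_i}\ad_\sff^{2m_i}x_i$ are killed by $\ad_\sff$, and
$\langle x_i^-,x_j\rangle=\delta_{ij}$. Put $\Theta=\lambda-\ad_u$, and
\[
Y_i=\sum_{n\ge0}(K\Theta)^nx_i^-\in\cg[\lambda].
\]
The sum is finite, since $K\Theta$ raises degrees. From
$\ad_\sff Y_i=(1-\pi)\Theta Y_i$ we obtain
\begin{equation}\label{eq:Y}
(\lambda-\ad_\Lambda)Y_i=\pi\Theta Y_i=:\sum_jP_{ij}(\lambda)x_j.
\end{equation}
The map $\cg[\lambda]\to\cg$, $\lambda^ky\mapsto\ad_\Lambda^ky$, kills the
image of $\lambda-\ad_\Lambda$. Hence $\sum_jP_{ij}(\ad_\Lambda)x_j=0$.

Expand $\pi\Theta Y_i$, and consider a term with $k$ factors $\lambda$ and $q$
factors $\ad x_{n_1},\ldots,\ad x_{n_q}$. It has $k+q-1$ factors $K$. If it
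contributes to $P_{ij}$, a comparison of degrees gives
\[
m_j=-m_i+(k+q-1)+\sum_sm_{n_s}.
\]
Say that a simple $\mf{sl}_2$-module of dimension $2m+1$ has spin $m$. The
operators $K$ and $\pi$ preserve the spin. By the Clebsch-Gordan rule,
$\ad x_n$ lowers it by at most $m_n$. Hence $\sum_sm_{n_s}\ge m_i-m_j$, and
so
\[
k\le2m_j+1-q.
\]
The only non-zero term with $q=0$ is
$\lambda^{2m_i+1}K^{2m_i}x_i^-=(-1)^{m_i}\lambda^{2m_i+1}x_i$. This proves the
bound on the degree.

To find $P_{i1}$, let $Y=\Lambda-\hh\lambda\sh-\hh\lambda^2\se$. Since
$[\Lambda,\sh]=2\sff-2\sum_jm_ju_jx_j$ and $[\Lambda,\se]=-\sh$,
\[
(\lambda+\ad_\Lambda)Y=\lambda\sum_j(m_j+1)u_jx_j-\hh\lambda^3\se.
\]
We have $\langle x_j,Y\rangle=\frac\kappa2\delta_{j1}$ by \eqref{eq:kappa}.
Also $\langle Y_i,x_j\rangle=\delta_{ij}$, because $Y_i-x_i^-$ has
coefficients in $[\se,\cg]$. Pairing \eqref{eq:Y} with $Y$, we find
\[
\tfrac\kappa2P_{i1}=\langle Y_i,(\lambda+\ad_\Lambda)Y\rangle
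=(m_i+1)u_i\lambda-\tfrac\kappa2\delta_{i1}\lambda^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:slice}]
The polynomials
\[
Q_j-\sum_i\frac{(-1)^{m_i}s_i}{(2m_i+1)!}\,P_{ij}\in\mf m[\lambda]
\]
satisfy \eqref{eq:relation} and have degree at most $2m_j$. By Lemma
\ref{lem:relations}(a) they vanish. Take $j=1$ and compare the coefficients
of $\lambda$. Since $u_is_i=(-1)^{m_i+1}w_i(v)\,w_i$, the result is
\begin{equation}\label{eq:E}
E=\sum_i\frac{m_i+1}{(2m_i+1)!}\,w_i(v)\,w_i\quad\text{in }J/J^2.
\end{equation}
Now apply $\tau$ and use Lemma \ref{lem:energy}.
\end{proof}

\begin{remark}
The quadratic part of $E$ can be computed directly. If $B$ is the Killing
form, then $\ca L=-\hh$ on $\g$, and this part is
\[
-\Pi(v\,\ca Gv)=\frac{2}{\dim\g}\,B(v,v)\sum_ae_a^2.
\]
In \eqref{eq:E} the corresponding constant is $1/(3\kappa^2)$. In lowest
degree, Theorem \ref{th:slice} is thus the Freudenthal-de Vries formula
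$B(\rho,\rho)=\dim\g/24$.
\end{remark}

\begin{example}
Since $2\rho$ is conjugate to $\sff+\se$, the distinguished generators of
degree greater than $2$ all vanish at $\rho$. For $\mf{sl}_n$, $n\ge4$, the
quartic generator is therefore a multiple of
\[
\on{tr}v^4-\frac{3(3n^2-7)}{5n(n^2-1)}\,(\on{tr}v^2)^2.
\]
\end{example}

\section{The small non-commutative Cartan complex}\label{sec:cartan}
We return to a reductive Lie algebra over $\F$, and to arbitrary $\hbar$.
Let $\B$ be the quotient of $U_\hbar$ by a $\g$-invariant two-sided ideal.
By complete reducibility, $\B_\inv$ is a quotient of $R_\hbar$, and
$(\B\otimes\M)_\inv$ is a quotient of the complex \eqref{eq:nccartan}. Define
the \emph{small complex} with coefficients in $\B$ by
\[
\B_\inv\otimes\M_\inv,\qquad
\tilde\d_\g=1\otimes\d-\sum_jp^j_\hbar\otimes\iota(c_j).
\]
Its differential is given in closed form by Theorem \ref{th:slice}.

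\begin{theorem}\label{th:cartan}
For every $\g$-differential space $\M$, Formula \eqref{eq:Phi} defines a
homotopy equivalence of differential $\B_\inv$-modules
\[
\Phi\colon\B_\inv\otimes\M_\inv\to(\B\otimes\M)_\inv.
\]
\end{theorem}
For $\hbar=0$ and $\B=S\g^*$, this is \cite[Theorem 4.2]{AM} for the
canonical solution $f$. We use the homotopy operator and the filtration
from that proof. The conjugation by $e^{\iota(f)}$ used there is replaced by
the condition $\delta F=0$.

\begin{proof}
By Theorem \ref{th:quantum} and \eqref{eq:cochain}, $\Phi$ is a cochain map.
On $C=(\B\otimes\M)_\inv$ put
\[
\eta=\hh\sum_aL_a\otimes\iota(e_a),\qquad\square=[\d_\g,\eta].
\]
Since $F$ is invariant, $\hh\sum_a(L_a\otimes e_a)F=-\delta F=0$. Thus
$\eta\Phi=0$, and hence $\square\Phi=0$.

Let $\ca L_0=\ca L\otimes1$ and $\Pi_0=\Pi\otimes1$. Invariance of $F$ gives
$(\Pi\otimes1)F=(1\otimes\Pi)F=1$, so that $\Pi_0\Phi$ is the identity.
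Therefore $\Phi$ is injective, and
\[
C=\im\Phi\oplus C',\qquad C'=\ker\Pi_0.
\]
The operator $\ca L_0$ is invertible on $C'$.

Give $C$ the finite increasing filtration whose $k$th term consists of the
elements killed by $1\otimes\iota(\wedge^k\g)$. It is preserved by $\ca L_0$,
by its Green's operator, and by $\Phi\Pi_0$. On $C$,
\[
[1\otimes\d,\eta]=\hh\sum_aL_a\otimes L_a=\ca L_0.
\]
The remaining terms of $\square$ act on $\M$ by products of contractions, so
$\square-\ca L_0$ lowers the filtration. The operator induced by $\square$ on
$C/\im\Phi\cong C'$ is
\[
\ca L_0+(1-\Phi\Pi_0)(\square-\ca L_0),
\]
and it is consequently invertible.

It follows that $C=\im\Phi\oplus\im\square$ as complexes, and that $\square$
is invertible on the second summand. Let $\square^{-1}$ be this inverse,
extended by zero on $\im\Phi$. It commutes with $\d_\g$, and hence
$[\d_\g,\eta\square^{-1}]$ is the projection onto $\im\square$. All of these
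operators are $\B_\inv$-linear.
\end{proof}

\begin{example}
Let $\F=\C$ and $\hbar=1$, and let $\B=\End(V_\nu)$ for the simple
finite-dimensional module of highest weight $\nu$. The element
$\on{Duf}(p)$ acts on $V_\nu$ by $p(\nu+\rho)$. For simple $\g$, we obtain a
homotopy equivalence between $(\End(V_\nu)\otimes\M)_\inv$ and the space
$\M_\inv$ with differential
\[
\d-\sum_j\frac{w_j(\nu+\rho)}{(2m_j+1)!}\,\iota(T(w_j)).
\]
\end{example}

\section{Primitive elements and the principal basis}\label{sec:clifford}
We keep the notation of Section \ref{sec:slice}, identify $\mf t^*$ with
$\mf t$, and take $c_j=T(w_j)/(2m_j+1)!$.

\subsection{The metric on $\P$}
The form $(c,c')\mapsto\iota(c)c'$ on $\P$ is the one for which
$\on{Cl}(\g)_\inv=\on{Cl}(\P)$, by Kostant's theorem \cite{Ko2}. Here the
Clifford relation is $\xi^2=B(\xi,\xi)$.

\begin{corollary}\label{cor:norm}
The elements $m_j!\,c_j$ form an orthonormal basis of $\P$.
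\end{corollary}
\begin{proof}
The dual basis vector $c^j$ is the transgression of $p^j=w_j$. By
\eqref{eq:transgression}, $c^j=(m_j!)^2c_j$.
\end{proof}

\subsection{Linearization at $2\rho$}
Let $r=\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha}$ be the standard $r$-matrix,
with root vectors normalized by $B(e_\alpha,e_{-\alpha})=1$. Then
$\partial r=-2\rho$. By the modified classical Yang-Baxter equation,
$Z_r=\hh[r,r]_{\wedge\g}$ is invariant. Thus
\begin{equation}\label{eq:r}
(\partial+2\rho)e^r=Z_re^r.
\end{equation}
Let $\pr_\P$ denote $\Pi$ followed by the projection $\wedge\P\to\P$.

\begin{proposition}\label{prop:derivative}
For $\mu\in\mf t$, the derivative of $Z$ at $2\rho$ in the direction $\mu$
equals $\pr_\P(\mu\wedge e^{2r})$.
\end{proposition}
\begin{proof}
For even $\alpha,\beta\in\wedge\g$, we have
$\Pi[\alpha,\beta]_{\wedge\g}=-2\Pi(\alpha\,\partial\beta)$, because
$\Pi L_a=0$. Applying $\Pi$ to \eqref{eq:schouten}, we get
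\begin{equation}\label{eq:adjoint}
\Pi((\partial\alpha)\beta)=\Pi(\alpha\,\partial\beta).
\end{equation}
Take $\alpha=F(v)$ and $\beta=e^r$. By \eqref{eq:linear} and \eqref{eq:r},
\[
\Pi\big((v-2\rho)F(v)e^r\big)=(Z(v)-Z_r)\,\Pi\big(F(v)e^r\big).
\]
The last factor is invertible. Hence $Z(2\rho)=Z_r$, and the derivative
$\dot Z$ in question satisfies
\begin{equation}\label{eq:dot}
\Pi\big(\mu\,e^rF(2\rho)\big)=\dot Z\ \Pi\big(e^rF(2\rho)\big).
\end{equation}

The operator $D=\partial+2\rho-Z_r$ squares to zero on the $\mf t$-invariant
part of $\wedge\g$, and $e^r$, $F(2\rho)$, $\mu e^r$ are cocycles. The lowest
component of any cocycle is $\partial$-closed, so it has the form
$c+\partial\beta$ with $c$ invariant and $\beta$ $\mf t$-invariant.
Subtracting $ce^r+D\beta$ raises the lowest degree. By induction,
\[
\mu e^r=ce^r+D\beta
\]
with $c$ odd and invariant, and $\beta$ even. For any even cocycle $\alpha$,
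Equation \eqref{eq:adjoint} gives
$\Pi((D\beta)\alpha)=\Pi(\beta\,D\alpha)=0$, and so
\[
\Pi(\mu\,e^r\alpha)=c\ \Pi(e^r\alpha).
\]
For $\alpha=F(2\rho)$, comparison with \eqref{eq:dot} shows that
$c=\dot Z\in\P$. For $\alpha=e^r$ we obtain the Proposition, since
$\Pi(e^{2r})\in1+\wedge^{\ge2}\P$.
\end{proof}

Let $\on{hc}\colon\on{Cl}(\g)\to\on{Cl}(\mf t)$ be the Harish-Chandra
projection. Bazlov \cite{Ba} showed that in terms of symbols it is
$e^{\iota(r)}$ followed by the projection $\wedge\g\to\wedge\mf t$, and that
it maps $\P$ into $\mf t$. Since primitive elements are orthogonal to
decomposable invariants, this gives
\begin{equation}\label{eq:hc}
B(\on{hc}(c),\mu)=\iota\big(\pr_\P(\mu\wedge e^r)\big)c,
\qquad c\in\P,\ \mu\in\mf t.
\end{equation}

\begin{corollary}\label{cor:kostant}
$\on{hc}(m_j!\,c_j)=(-1)^{m_j}h_j$.
\end{corollary}
\begin{proof}
The automorphism $e^{-\ad_\sff/2}e^{\ad_\se}$ of $\cg$ takes $\sff+\se$ to
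$2\rho$. It takes $x_j$ to a vector whose component in $\mf t^*$ is
$(-\hh)^{m_j}h_j/m_j!$. At a point of $\mf t^*$, the differential of an
invariant polynomial vanishes on the root spaces. The derivative of $w_i$ at
$2\rho$ in the direction $h_j$ is therefore $(-2)^{m_j}m_j!\,\delta_{ij}$. By
Theorem \ref{th:slice} and Proposition \ref{prop:derivative},
\[
\pr_\P(h_j\wedge e^{2r})=(-2)^{m_j}m_j!\,c_j.
\]
Separating exterior degrees, we find
$\pr_\P(h_j\wedge e^r)=(-1)^{m_j}m_j!\,c_j$. Now use \eqref{eq:hc} and
Corollary \ref{cor:norm}.
\end{proof}

This recovers Kostant's Clifford algebra conjecture \cite{Ba,Jo,AMo},
together with the constants of proportionality. The conjecture was not used
in the proof of Theorem \ref{th:slice}.

\appendix
\section{Non-reductive Lie algebras}
The Maurer-Cartan equation makes sense for any finite-dimensional Lie
algebra $\g$, with $e_a$ and $v^a$ dual bases of $\g$ and $\g^*$.

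\begin{theorem}\label{th:converse}
Suppose that for some $Z\in(S\g^*)_\inv\otimes(\wedge\g)_\inv$, the equation
\[
\partial f+\hh[f,f]_{\wedge\g}=Z-\sum_av^a\otimes e_a
\]
has an even solution $f\in(S\g^*\otimes\wedge^{>0}\g)_\inv$. Then $\g$ is
reductive.
\end{theorem}
\begin{proof}
The component of $f$ in $\g^*\otimes\wedge^2\g$ is an equivariant map
$e_k\mapsto\sum_{ab}\varphi_k^{ab}e_a\wedge e_b$, with $\varphi_k^{ab}$ skew in
$a,b$. The component of $Z$ in $\g^*\otimes\g$ is a linear map $\pi$ from
$\g$ to its center $\mf z$, vanishing on $[\g,\g]$. The component of the
equation in $\g^*\otimes\g$ reads
\begin{equation}\label{eq:split}
\sum_{ab}\varphi_k^{ab}[e_a,e_b]_\g=e_k-\pi e_k.
\end{equation}
In particular $\g=[\g,\g]+\mf z$, so that $\g$ is unimodular. In terms of the
structure constants $C_{ij}^k$, equivariance says that
\[
\sum_kC_{ij}^k\varphi_k^{ab}
=\sum_c\big(C_{ic}^a\varphi_j^{cb}+C_{ic}^b\varphi_j^{ac}\big).
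\]
Put $i=b$ and sum over $b$. The last term drops out by unimodularity, and
\eqref{eq:split} gives
$\sum_{abk}\varphi_k^{ab}C_{jb}^k\,e_a=e_j-\pi e_j$. That is, the equivariant
map
\[
\theta\colon\End(\g)\to\g,\qquad\theta(x)=\sum_{abk}\varphi_k^{ab}x_b^k\,e_a,
\]
satisfies $\theta(\ad_\xi)=\xi-\pi\xi$.

We finish with an argument familiar from the Jacobson-Morozov theorem. Let
$\xi$ belong to an Abelian ideal. Then $x=\ad_\xi$ has square zero. Choose
$y\in\End(\g)$ with $xyx=x$, so that $[x,[x,y]]=-2x$. Applying $\theta$, we
obtain
\[
-2(\xi-\pi\xi)=\ad_\xi^2\,\theta(y)=0.
\]
Thus $\pi$ is the identity on every Abelian ideal of $\g$. It follows that
$\g=[\g,\g]\oplus\mf z$, and that $[\g,\g]$ has no non-zero Abelian ideal.
\end{proof}

\end{document}
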